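\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1} (#2).}

\title{Reflections and sign retrieval for fractional Brownian motion\\ via Toeplitz determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By means of Gaussian quadratic forms and Toeplitz determinants, we prove that a fractional Brownian motion in $\R^d$ can be reflected through the origin at a random time, without changing its law, if and only if $d(H+1/2)^2<2$. On the line, the threshold is $H=\sqrt2-1/2$. We then consider the problem of recovering the path from its absolute value. Below the threshold this is impossible, even up to countably many alternatives. For $H$ close to $1$, in contrast, the absolute value determines the signs of all the excursions up to one global sign.
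\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60G22, 60G30; secondary 60G17, 47B35.

\noindent\textit{Key words and phrases.} Fractional Brownian motion, reflection principle, fractional Bessel process, second Wiener chaos, Fisher--Hartwig asymptotics, reconstruction.

\section{Introduction}

\subsection{Context and motivation}

A \emph{fractional Brownian motion} (fBm) with Hurst parameter $H\in(0,1)$ is a continuous centered Gaussian process $B$ with $B_0=0$ and $\E(B_t-B_u)^2=|t-u|^{2H}$. An fBm in $\R^d$ has $d$ independent coordinates of this kind. It is the standard model of self-similar motion with memory; see \cite{MVN,PT}. Unless otherwise stated, time runs over $[0,1]$.

For linear Brownian motion, the Markov property yields three classical symmetries (see \cite{RY}):
\begin{itemize}
\item the path can be reflected at its first zero after a given time without changing its law;
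\item two independent paths can be exchanged when they meet;
\item given $|B|$, the signs of the excursions are independent and uniform.
\end{itemize}
When $H\ne1/2$, the future after a zero depends on the past, and the proofs of all three facts break down. The process $|B|$ has been studied with the tools of stochastic calculus. A Tanaka formula was obtained in \cite{CNT}. Hu and Nualart \cite{HN} showed that the stochastic integral in that formula, a Brownian motion when $H=1/2$, is not an fBm for any other $H$. These results do not say how much information is lost in passing from $B$ to $|B|$.

To state our questions, for a path $w$ and $t\in(0,1]$ let
\[
(\Theta_tw)(r)=w(r)\quad\text{if } r\le t,\qquad (\Theta_tw)(r)=-w(r)\quad\text{if } r>t.
\]
A \emph{reflection time} is a random variable $\tau\in(0,1]$, defined together with $B$ on some probability space, such that $\PP(\tau<1)>0$ and $\Theta_\tau B$ is again an fBm with parameter $H$. It need not be a stopping time, and the value $1$ means that no reflection takes place. By continuity, $B_\tau=0$ on $\{\tau<1\}$. We write $[B]$ for the unsigned path $t\mapsto\{B_t,-B_t\}$, which for $d=1$ carries the same information as $|B|$.
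\begin{itemize}
\item[(Q1)] Does fBm have a reflection time?
\item[(Q2)] Does $[B]$ determine $B$ up to one global sign?
\end{itemize}
Applied to the difference of two independent fBms, (Q2) asks whether two indistinguishable particles can be followed through their collisions. To our knowledge, neither question has been answered for any $H\ne1/2$ with $dH<1$.

Our main tools are quadratic forms in the second Wiener chaos and the Fisher--Hartwig asymptotics of Toeplitz determinants \cite{W,BS,DIK}. The interaction between the past and the future of a given time is a quadratic form. Its exponential removes that interaction and produces a law which is invariant under reflection. Two such forms, attached to nearby times, share a large common term. Once this term is subtracted, the expectation of the product of their exponentials is an exact ratio of Toeplitz determinants. This is what makes the threshold computable.

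\subsection{Summary of results}

Throughout the paper,
\begin{equation}\label{Delta}
s:=H+\frac12,\qquad \Delta:=\frac{ds^2}{2}=dH+\frac d2\Big(H-\frac12\Big)^2 .
\end{equation}
Two cases are classical.
\begin{enumerate}
\item If $d=1$ and $H=1/2$, the answer is yes to (Q1) and no to (Q2).
\item If $dH>1$, or if $d=2$ and $H=1/2$, the path never returns to the origin (see \cite{K,RY}). The answer is then no to (Q1) and yes to (Q2).
\end{enumerate}
We prove the following.
\begin{enumerate}\setcounter{enumi}{2}
\item For all $d\ge1$ and $H\in(0,1)$ (Theorems \ref{exist} and \ref{nonexist}, Corollary \ref{swap}):
\begin{enumerate}
\item a reflection time exists if and only if $\Delta<1$;
\item two independent fBms can be exchanged at a random time, without changing their joint law, if and only if $\Delta<1$.
\end{enumerate}
\item For all $d\ge1$ (Theorem \ref{lost}):
\begin{enumerate}
\item if $\Delta<1$, then $[B]$ does not determine $B$, even up to countably many alternatives;
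\item if $\Delta\ge1$, then any fBm with the same unsigned path equals $\pm B$ or switches between $B$ and $-B$ at uncountably many times;
\item if $d=2$, then $[B]$ determines $B$ up to one sign if and only if $H\ge1/2$.
\end{enumerate}
\item If $d=1$, there is $H_1<1$ such that $|B|$ determines $B$ up to one sign for all $H>H_1$ (Theorem \ref{found}).
\end{enumerate}

On the line, $\Delta<1$ means $H<\sqrt2-1/2=0.914\ldots$. The term $dH$ in \eqref{Delta} is the cost of being at the origin, and the other term is the cost of memory. Because of the second term, returning to the origin does not suffice for a reflection. For instance, no reflection time exists when $d\ge8$, although the path returns to the origin if $H<1/d$.

Point 3 answers (Q1) completely, and point 4(c) answers (Q2) in the plane. Points 4(a) and 5 show that the answer to (Q2) on the line changes with $H$. We do not decide (Q2) for $d=1$ and $\sqrt2-1/2\le H\le H_1$, nor for $d\ge3$ when $\Delta\ge1\ge dH$.

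Let us mention some related work. For the discrete Gaussian free field, the signs given the absolute value form an Ising model; see Lupu and Werner \cite{LW}. Garban and Sep\'ulveda \cite{GS} found a transition for the reconstruction of that field from its values modulo a constant. The logarithmic growth of the mutual information between the past and the future of long-memory sequences is discussed in \cite{Li}. The idea that averaging a singular perturbation over a random location can restore absolute continuity comes from Gaussian multiplicative chaos \cite{Sh}, and our truncated second moment follows the scheme of Berestycki \cite{Be}. Our negative results rest on the Bhattacharyya bound \cite{Kai}.

Section \ref{prelim} collects facts on Gaussian vectors and Toeplitz determinants. Section \ref{refl} treats reflection times, and Section \ref{signs} treats the recovery of signs. Four technical lemmas are proved in the Appendix.

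\section{Preliminaries}\label{prelim}

Constants $c,C>0$ may depend on $d$, $H$ and fixed time intervals. We write $x\asymp y$ when $cx\le y\le Cx$. Determinants and conditional variances of values of $B$ always refer to a single coordinate.

We extend $B$ to the whole line by the representation of \cite{MVN},
\begin{equation}\label{MVN}
B_t=\sqrt{\kappa_H}\int_\R\big((t-r)_+^{s-1}-(-r)_+^{s-1}\big)\,dW_r,\qquad
\kappa_H=\frac{\Gamma(2H+1)\sin(\pi H)}{\Gamma(s)^2}.
\end{equation}
Conditioning on the noise before time $u$, and using that $(B_{-t})$ is also an fBm, we get for $u<t$
\begin{equation}\label{pred}
\operatorname{Var}(B_t-B_u\mid\mathcal G)\ge\frac{\kappa_H}{2H}(t-u)^{2H}
\end{equation}
if $\mathcal G$ is generated by increments before $u$, or by increments after $t$.

We use the following case of \cite[Theorem 1.1 and Remark 1.2]{DIK}.

\begin{theorem}\label{FH}
Let $f(\theta)=|1-e^{i\theta}|^{2\alpha}e^{\varphi(\theta)}$, where $\alpha>-1/2$ and $\varphi$ is real and periodic, with Fourier coefficients satisfying $\sum_k|k|^r|\varphi_k|<\infty$ for some $r>1$. Then the $n\times n$ Toeplitz determinant with symbol $f$ is asymptotic to a positive constant times $e^{n\varphi_0}n^{\alpha^2}$.
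\end{theorem}

Two symbols will occur. The first is $|1-e^{i\theta}|^{2s}$, whose Fourier coefficients are
\begin{equation}\label{q}
q_k=\frac{(-1)^k\Gamma(2s+1)}{\Gamma(s+k+1)\Gamma(s-k+1)},\qquad |q_k|\le C(1+|k|)^{-1-2s}.
\end{equation}
With $T_n=(q_{i-l})_{1\le i,l\le n}$, $D_n=\det T_n$ and $D_0=1$, we have
\begin{equation}\label{Dn}
D_n\asymp(1+n)^{s^2}.
\end{equation}

The second is the spectral density of the sequence $(B_{n+1}-B_n)$, a constant multiple of $|1-e^{i\theta}|^2\sum_k|\theta+2\pi k|^{-2s}$ (see \cite{PT}). It has the form in Theorem \ref{FH} with $\alpha=1/2-H$ and
\[
e^{\varphi}=\phi_1+|1-e^{i\theta}|^{2s}\phi_2>0,
\]
where $\phi_1,\phi_2$ are smooth and periodic. By \eqref{q}, $e^\varphi$ satisfies the summability condition for every $r\in(1,2s)$. By the Wiener--L\'evy theorem, so does $\varphi$. Hence the covariance determinant $\mathcal D_n$ of $n$ consecutive unit increments satisfies
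\begin{equation}\label{calD}
\mathcal D_n\asymp e^{n\varphi_0}n^{(H-1/2)^2}.
\end{equation}

Finally, let $(U,V)$ be a nondegenerate centered Gaussian vector, split into two blocks with canonical correlations $\rho_i$. Put
\[
\beta(U,V)^2=\frac{\det\Cov(U,V)}{\det\Cov(U)\det\Cov(V)}=\prod_i(1-\rho_i^2),\qquad S(U,V)=\sum_i\rho_i^2,
\]
where $\Cov(U,V)$ is the covariance matrix of the whole vector. The number $S(U,V)$ is the squared Hilbert--Schmidt norm of the product of the orthogonal projections onto the spans of $U$ and $V$. In particular, it increases with these spans.

\begin{lemma}\label{overlap}
Let $(\mathbf U,\mathbf V)$ and $(\mathbf U',\mathbf V')$ be defined on the same probability space, each consisting of $d$ independent copies of $(U,V)$. Then
\[
\PP(\mathbf U'=\mathbf U,\ \mathbf V'=-\mathbf V)\le\beta(U,V)^d\,\omega(S(U,V)),\qquad
\omega(S):=\frac1\pi\int_\R\frac{dt}{(1+t^2)\sqrt{1+St^2}}.
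\]
Here $\omega\le1$, and $\omega(S)$ decreases to $0$ as $S\to\infty$.
\end{lemma}

\begin{proof}
Let $p$ be the density of $(\mathbf U,\mathbf V)$ and $p^-(x,y)=p(x,-y)$. The law of $(\mathbf U,\mathbf V)$ restricted to the event in question is dominated by both $p$ and $p^-$. The probability is therefore at most
\[
\int\min(p,p^-)=\int\sqrt{pp^-}\,e^{-|F|},\qquad F=\tfrac12\log(p/p^-).
\]
In canonical coordinates, $\sqrt{pp^-}$ is $\beta^d$ times a Gaussian probability density with independent coordinates. Under that density, $F=\sum_i\rho_i\,\xi_i\cdot\xi_i'$ with independent standard normal vectors $\xi_i,\xi_i'\in\R^d$. The characteristic function of $F$ is thus $\prod_i(1+\rho_i^2t^2)^{-d/2}\le(1+St^2)^{-1/2}$. We conclude with the identity $e^{-|x|}=\pi^{-1}\int e^{itx}(1+t^2)^{-1}dt$.
\end{proof}

\section{Reflections of fractional Brownian motion}\label{refl}

We first work with a lattice model. Let $P_n$ be the Gaussian law on $(\R^d)^n$ with density
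\[
(2\pi)^{-nd/2}D_n^{d/2}\exp\Big(-\frac12\sum_{i,l=1}^nq_{i-l}\,x_i\cdot x_l\Big).
\]
For $N<n$, let $w^N(x)$ be the piecewise linear path on $[0,1]$ with value $N^{-H}x_i$ at $i/N$, where $x_0=0$. By Lemma \ref{lattice}, we can fix $M=M(N)>N$ such that, under $P_M$, the path $w^N$ converges in law to the Riemann--Liouville process
\[
Y_t=\frac1{\Gamma(s)}\int_0^t(t-r)^{s-1}\,dW_r,\qquad t\in[0,1].
\]

\subsection{Expectation evaluations}

Expectations in this subsection are taken under $P_M$. For $1\le j\le k\le N$, define
\[
F_{j,k}(x)=\sum_{i=1}^{j}\ \sum_{l=k+1}^{M}q_{i-l}\,x_i\cdot x_l,\qquad F_k=F_{k,k}.
\]

\subsubsection{One cut}

Multiplying the density of $P_M$ by $e^{F_k}$ removes all interactions between $\{1,\dots,k\}$ and $\{k+1,\dots,M\}$. Since $T_M$ is Toeplitz, its two diagonal blocks are $T_k$ and $T_{M-k}$. Therefore
\begin{equation}\label{onecut}
\E\,e^{F_k}=\Big(\frac{D_M}{D_kD_{M-k}}\Big)^{d/2},
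\end{equation}
and $\ell_k:=e^{F_k}/\E e^{F_k}$ is the density of $Q_k:=P_k\otimes P_{M-k}$ with respect to $P_M$. The law $Q_k$ is invariant under the map $\vartheta_k$ which changes the signs of $x_{k+1},\dots,x_M$.

\subsubsection{Two cuts}

Split the indices into the blocks $\{1,\dots,j\}$, $\{j+1,\dots,k\}$ and $\{k+1,\dots,M\}$. The sum $F_j+F_k$ counts the interaction $F_{j,k}$ between the outer blocks twice, and each of the other two interactions once. Hence
\[
\E\,e^{F_j+F_k-F_{j,k}}=\Big(\frac{D_M}{D_jD_{k-j}D_{M-k}}\Big)^{d/2}.
\]
Together with \eqref{onecut} and \eqref{Dn}, this gives
\begin{equation}\label{twocuts}
\E\big[\ell_j\ell_k\,e^{-F_{j,k}}\big]=\Big(\frac{D_kD_{M-j}}{D_{k-j}D_M}\Big)^{d/2}\le C\Big(\frac N{k+1-j}\Big)^{\Delta}.
\end{equation}

It remains to control the subtracted term. Fix $\varepsilon\in(0,1)$ and set
\[
G_k=\Big\{|F_{j,k}|\le\Lambda+\varepsilon\log\frac N{k+1-j}\ \text{ for all }1\le j\le k\Big\}.
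\]
This event is invariant under $\vartheta_k$, which changes $F_{j,k}$ into $-F_{j,k}$. By Lemma \ref{good}, we can choose $\Lambda$ independently of $N$ and $k$ so that $Q_k(G_k)\ge1/2$. Then \eqref{twocuts} yields
\begin{equation}\label{second}
\E\big[\ell_j\ell_k\mathbf 1_{G_k}\big]\le C\Big(\frac N{k+1-j}\Big)^{\Delta+\varepsilon},\qquad 1\le j\le k\le N.
\end{equation}

\subsection{Existence of reflection times when $\Delta<1$}

\begin{theorem}\label{exist}
Let $\Delta<1$ and $0<t_1<t_2<1$. There is a reflection time $\tau$ with values in $[t_1,t_2]\cup\{1\}$. Moreover, $\PP(\tau<1,\ \tau=T(B))=0$ for every Borel function $T$ on path space.
\end{theorem}

\begin{proof}
Choose $\varepsilon$ so that $\gamma:=\Delta+\varepsilon<1$.

\step{0}{Setup} Consider the measure on pairs $(x,k)$ given by
\[
\nu_N=\frac1N\sum_{t_1N\le k\le t_2N}(\mathbf 1_{G_k}Q_k)\otimes\delta_k .
\]
For large $N$, its mass lies between $(t_2-t_1)/3$ and $1$. It is invariant under $(x,k)\mapsto(\vartheta_kx,k)$. For an interval $J$, the $x$-marginal of its restriction to $\{k/N\in J\}$ has a density $Z_J\le N^{-1}\sum_{k/N\in J}\ell_k\mathbf 1_{G_k}$ with respect to $P_M$, the sum being over $1\le k\le N$. Summing \eqref{second} gives
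\begin{equation}\label{ZJ}
\E Z_J^2\le C(|J|+N^{-1})^{2-\gamma}.
\end{equation}

\step{1}{Continuum limit} Push $\nu_N$ forward by
\[
(x,k)\mapsto(w,w',t)=\big(w^N(x),\,w^N(\vartheta_kx),\,k/N\big).
\]
The resulting measures are symmetric in $(w,w')$. They are tight, because \eqref{ZJ} and the Cauchy--Schwarz inequality give $\nu_N(w^N\in E)\le CP_M(w^N\in E)^{1/2}$ for every Borel set $E$. Let $\nu$ be a subsequential weak limit. It is nonzero and symmetric in $(w,w')$.

For $N^{-1}<\delta<1-t_2$, the approximating measures are carried by the closed set on which $t\in[t_1,t_2]$, $w'=w$ on $[0,t]$ and $w'=-w$ on $[t+\delta,1]$. Letting $\delta\to0$, we find that $w'=\Theta_tw$ holds $\nu$-almost everywhere. We may thus regard $\nu$ as a measure on pairs $(w,t)$, invariant under $(w,t)\mapsto(\Theta_tw,t)$.

Let $J$ be an open interval and let $\phi\ge0$ be bounded and continuous. Lower semicontinuity and \eqref{ZJ} give
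\[
\int\phi(w)\mathbf 1_J(t)\,d\nu\le C|J|^{1-\gamma/2}\big(\E\phi(Y)^2\big)^{1/2}.
\]
So the $w$-marginal of $\nu$ restricted to $\{t\in J\}$ has a density $f_J$ with respect to the law of $Y$, and $\E f_J(Y)^2\le C|J|^{2-\gamma}$. Cover $[t_1,t_2]$ by $O(1/\delta)$ open intervals $J$ of length $\delta$, each point belonging to at most two of them. For a Borel function $T$, we obtain
\[
\nu\big(t=T(w)\big)\le\sum_J\E\big[f_J(Y)\mathbf 1_{T(Y)\in J}\big]\le\Big(2\sum_J\E f_J(Y)^2\Big)^{1/2}\le C\delta^{(1-\gamma)/2}.
\]
Consequently,
\begin{equation}\label{diffuse}
\nu\big(t=T(w)\big)=0\quad\text{for every Borel function }T.
\end{equation}

\step{2}{Passage from $Y$ to $B$} By \eqref{MVN}, $B$ is a constant multiple of $Y+m$, where $m$ is the contribution of the noise before time $0$. The constant plays no role, and we omit it. The process $m$ is independent of $Y$ and continuous on $[0,1]$. It is smooth on $(0,1]$, since the $t$-derivatives of its kernel are square integrable, locally uniformly in $t>0$.

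Let $\chi$ be a smooth function equal to $1$ near $0$ and to $0$ on $[t_1,1]$. The function $g=(1-\chi)m$ is smooth and vanishes near $0$. Writing $I^\alpha$ for the Riemann--Liouville integral, we have $g=I^s(I^{2-s}g'')$. Thus $g$ lies in the Cameron--Martin space $I^s(L^2)$ of $Y$. Conditioning on $m$, we see that the law of $Y+\chi m$ is equivalent to the law $\mu$ of $B$.

Let $\widetilde\nu$ be the image of $\nu\otimes\operatorname{Law}(m)$ under $(w,t,m)\mapsto(w+\chi m,t)$. Since $t\ge t_1$, we have $\Theta_t(w+\chi m)=\Theta_tw+\chi m$. Hence $\widetilde\nu$ is invariant under $(w,t)\mapsto(\Theta_tw,t)$. Its first marginal has a density $f$ with respect to $\mu$, and it satisfies \eqref{diffuse} by Fubini's theorem.

\step{3}{Conclusion} Choose $L$ so large that the invariant set $\{f(w)\le L,\ f(\Theta_tw)\le L\}$ has positive $\widetilde\nu$-measure. Let $\nu'$ be $L^{-1}$ times the restriction of $\widetilde\nu$ to this set. Its first marginal $\mu'$ satisfies $\mu'\le\mu$. Therefore
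\[
\PP=\nu'+(\mu-\mu')\otimes\delta_1
\]
is a probability measure with first marginal $\mu$, invariant under $(w,t)\mapsto(\Theta_tw,t)$. Its coordinates $(B,\tau)$ have all the required properties.
\end{proof}

\subsection{Nonexistence of reflection times when $\Delta\ge1$}

We exclude even reflections which hold only locally in time.

\begin{theorem}\label{nonexist}
Let $\Delta\ge1$, and let $B,B'$ be two fBms with parameter $H$ on the same probability space. Almost surely, there are no $0<u<\tau<v\le1$ such that $B'=B$ on $[u,\tau]$ and $B'=-B$ on $[\tau,v]$. In particular, no reflection time exists.
\end{theorem}

\begin{proof}
It suffices to fix rational $u<v$ and $\delta>0$, and to treat the event $E$ that such a $\tau$ exists in $[u+\delta,v-\delta]$. Put $h=(v-u)/N$, and for $0\le k<N$ set
\[
U_k=(B_{u+ih})_{0\le i\le k},\qquad V_k=(B_{u+ih})_{k<i\le N}.
\]
On $E$, for large $N$, the event of Lemma \ref{overlap} occurs for $(U_k,V_k)$ with some $k$ such that $\min(k,N-k-1)\ge cN$.

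In each of the vectors $(U_k,V_k)$, $U_k$ and $V_k$, replace the values by the first value and the successive increments. This does not change the covariance determinant. By \eqref{pred}, the conditional variance of the first value given these increments lies between $cu^{2H}$ and $1$. Self-similarity and \eqref{calD} now give
\[
\beta(U_k,V_k)^2\asymp\frac{h^{2HN}\mathcal D_N}{h^{2Hk}\mathcal D_k\;h^{2H(N-k-1)}\mathcal D_{N-k-1}}\asymp N^{-2H-(H-1/2)^2}=N^{-s^2}.
\]
By Lemma \ref{overlap},
\[
\PP(E)\le CN^{1-\Delta}\max_k\omega\big(S(U_k,V_k)\big),
\]
the maximum being over the above range of $k$. This settles the case $\Delta>1$.

If $\Delta=1$ and $H\ne1/2$, we retain only the increments within $U_k$ and within $V_k$. Lemma \ref{canon} then shows that $S(U_k,V_k)\to\infty$ uniformly in that range, so again $\PP(E)=0$. If $\Delta=1$ and $H=1/2$, then $B$ is a planar Brownian motion. The event $E$ requires $B_\tau=0$, and so has probability zero.
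\end{proof}

\begin{corollary}\label{swap}
Let $X,X'$ be independent fBms in $\R^d$ with parameter $H$. There is a random time $\tau\in(0,1]$, possibly on an enlarged space, with $\PP(\tau<1)>0$ and such that exchanging $X$ and $X'$ after $\tau$ preserves their joint law, if and only if $\Delta<1$.
\end{corollary}

\begin{proof}
The processes $(X+X')/\sqrt2$ and $(X-X')/\sqrt2$ are independent fBms. The exchange fixes the first and applies $\Theta_\tau$ to the second. Necessity follows from Theorem \ref{nonexist}. For sufficiency, apply Theorem \ref{exist} to the second process, independently of the first.
\end{proof}

\section{The recovery of signs}\label{signs}

We say that $[B]$ \emph{determines $B$ up to one sign} if there is a measurable map $\Phi$ such that $\Phi([B])\in\{B,-B\}$ almost surely. This holds if every fBm $B'$ with the same parameter, coupled so that $[B']=[B]$, satisfies $B'=\pm B$ almost surely. Indeed, it is enough to take for $B'$ a conditionally independent copy of $B$ given $[B]$.

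For such a coupling, the \emph{switching set} consists of the times in $(0,1)$ having no neighborhood on which $B'=B$ and no neighborhood on which $B'=-B$.

\begin{theorem}\label{lost}
\textup{(a)} If $\Delta<1$, there is no sequence of measurable maps $\Phi_n$ such that, almost surely, $B=\Phi_n([B])$ for some $n$.

\textup{(b)} If $\Delta\ge1$, then in every coupling with $[B']=[B]$, almost surely either $B'=\pm B$ or the switching set is uncountable.

\textup{(c)} If $d=2$, then $[B]$ determines $B$ up to one sign if and only if $H\ge1/2$.
\end{theorem}

\begin{proof}
We use that $B$ almost surely vanishes on no interval.

(a) Suppose that the $\Phi_n$ exist. Let $B'=\Theta_\tau B$, with $\tau$ from Theorem \ref{exist}. Then $B'$ is an fBm and $[B']=[B]$, so $B'=\Phi_n([B])$ for some $n$ almost surely. On $\{\tau<1\}$, we have $\tau=\inf\{t:B'_t\ne B_t\}$. Thus $\tau$ equals one of countably many Borel functions of $B$ on this event. This contradicts Theorem \ref{exist}.

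(b) The switching set is closed in $(0,1)$. On each component of its complement, $B'=B$ or $B'=-B$. Theorem \ref{nonexist}, applied to $B'$ and to $-B'$, shows that it has no isolated point. It is therefore empty or uncountable.

(c) For $d=2$, the condition $\Delta<1$ means $H<1/2$, and then (a) applies. For $H\ge1/2$, the path does not return to the origin, so $[B]$ has exactly two continuous lifts.
\end{proof}

To exclude uncountable switching sets, we follow a single switch through the scales and keep only the points at which its location is bracketed.

\begin{theorem}\label{found}
Let $d=1$. There is $H_1<1$ such that, for all $H\in(H_1,1)$, the process $|B|$ determines $B$ up to one sign.
\end{theorem}

\begin{proof}
Let $B'$ be an fBm with $|B'|=|B|$, and fix rational $0<l_0<r_0\le1$. We show that
\[
E=\{B'_{l_0}=B_{l_0},\ B'_{r_0}=-B_{r_0}\}
\]
has probability zero. The same then holds with $-B'$ in place of $B'$. Thus $B'/B$ is constant on the rationals of $(0,1]$, and the theorem follows.

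\step{0}{Setup} Let $K\ge11$ be an integer, to be chosen independently of $H,l_0,r_0$. Put $h_m=(r_0-l_0)K^{-m}$ and $j'=K-1-j$. A word $(j_1,\dots,j_n)\in\{0,\dots,K-1\}^n$ defines nested intervals $[l_m,r_m]$ of length $h_m$ by
\[
l_m=l_{m-1}+j_mh_m,\qquad r_m=r_{m-1}-j'_mh_m.
\]
Let $U$ and $V$ be the vectors of values of $B$ on the sets $\{l_0,\dots,l_n\}$ and $\{r_0,\dots,r_n\}$, with repeated points listed once.

If $B'=B$ at the left end of an interval and $B'=-B$ at its right end, the same is true of one of its $K$ equal subintervals. Hence, on $E$, some word satisfies $U'=U$ and $V'=-V$, where the primes refer to $B'$. By Lemma \ref{overlap},
\begin{equation}\label{words}
\PP(E)\le\sum_{j_1,\dots,j_n}\beta(U,V).
\end{equation}

\step{1}{The three determinants} We use the functions $\overline\sigma_H$ and $\underline\sigma_H$ of Lemma \ref{nearone}. Write $\det\Cov(U,V)$ as a product of conditional variances in the order $l_0,r_0,l_1,r_1,\dots$, omitting repetitions. The first two factors are at most $1$. A new point $l_m$ is bracketed by $l_{m-1}$ and $r_{m-1}$, and a new point $r_m$ by $l_m$ and $r_{m-1}$. Thus
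\[
\det\Cov(U,V)\le\prod_{m:\,j_m\ne0}h_m^{2H}\,\overline\sigma_H(j_m,K-j_m)\prod_{m:\,j'_m\ne0}h_m^{2H}\,\overline\sigma_H(1,j'_m).
\]

Next, $\det\Cov(U)$ is the covariance determinant of the increments of $U$, multiplied by the conditional variance of $B_{l_0}$ given these increments. By \eqref{pred}, the latter factor is at least $cl_0^{2H}$. The same holds for $V$, with $B_{r_0}$ in place of $B_{l_0}$, as one sees by conditioning on all increments after $l_0$.

The points among $l_0,\dots,l_{m-1}$ which differ from $l_{m-1}$ are at least $Kj_{m-1}h_m$ to its left. The symmetric statement holds on the right. Setting $j_0=0$, a choice which is immaterial for $m=1$, we obtain
\begin{align*}
\det\Cov(U)&\ge c\prod_{m:\,j_m\ne0}h_m^{2H}\,\underline\sigma_H(j_m,Kj_{m-1}),\\
\det\Cov(V)&\ge c\prod_{m:\,j'_m\ne0}h_m^{2H}\,\underline\sigma_H(j'_m,Kj'_{m-1}).
\end{align*}

\step{2}{The contribution of one level} Put $\eta=2-2H$ and
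\[
\lambda(i)=\max\{2,\log(1+i)\},\qquad \psi(j)=1+\log\frac K{\max\{1,\min(j,K-j)\}}.
\]
By Lemma \ref{nearone}, there is $H_1=H_1(K)<1$ such that, for $H>H_1$ and all integers $1\le x,y\le K$ and $0\le i<K$,
\[
\overline\sigma_H(x,y)\le2\eta\,(x\wedge y)^2\Big(1+\log\frac{x+y}{x\wedge y}\Big),\qquad
\underline\sigma_H(x,Ki)\ge\tfrac12\eta\,x^2\lambda(i).
\]
In $\beta(U,V)^2$, all powers of $\eta$ and $h_m$ cancel. We claim that the factor coming from level $m$, with $j=j_m$ and $i=j_{m-1}$, is at most
\begin{equation}\label{level}
\frac{256\,(1+\log K)\,\psi(j)}{K^2\,\lambda(i)\lambda(i')}.
\end{equation}
If $1\le j\le K-2$, this factor is at most
\[
\frac{16\min(j,K-j)^2\,\psi(j)(1+\log K)}{j^2j'^2\,\lambda(i)\lambda(i')},
\]
and $\min(j,K-j)/(jj')\le4/K$. If $j=0$, the factor is at most $4(1+\log K)/((K-1)^2\lambda(i'))$, and $\lambda(i)\le1+\log K=\psi(0)$. The case $j=K-1$ is symmetric. This proves \eqref{level}.

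\step{3}{Conclusion} Multiply the bounds \eqref{level} and shift the index in the denominators, at the cost of a constant depending on $K$. Then \eqref{words} becomes
\[
\PP(E)\le C\zeta_K^{\,n},\qquad
\zeta_K=\frac{16}K\sum_{j=0}^{K-1}\Big(\frac{(1+\log K)\psi(j)}{\lambda(j)\lambda(j')}\Big)^{1/2},
\]
with $C$ independent of $n$. Since $\lambda(j\vee j')\ge\log(K/2)\ge(1+\log K)/2$, the Cauchy--Schwarz inequality gives
\[
\zeta_K^2\le512\,\Big(\frac1K\sum_j\psi(j)\Big)\Big(\frac1K\sum_j\frac1{\lambda(j\wedge j')}\Big).
\]
As $K\to\infty$, the first average stays bounded and the second tends to $0$. Fix $K$ with $\zeta_K<1$, take $H>H_1(K)$, and let $n\to\infty$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

Let $a_n$ be the Taylor coefficients of $(1-z)^{-s}$, with $a_n=0$ for $n<0$. They are positive for $n\ge0$, and $a_n\sim n^{s-1}/\Gamma(s)$. Let $A=(a_{i-l})_{i,l\ge1}$, and let $A_n$ be its upper left $n\times n$ block. The convergence of the associated moving average to $Y$ is classical (see \cite{MR}). We need the following version.

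\begin{lemma}\label{lattice}
We have $T_n^{-1}\le A_nA_n^{\top}$ as quadratic forms. Under $P_n$,
\begin{equation}\label{incr}
\E|x_i-x_l|^2\le C|i-l|^{2H},\qquad 0\le i,l\le n.
\end{equation}
If $M(N)$ grows fast enough, then $w^N$ under $P_{M(N)}$ converges in law to $Y$ in $C([0,1];\R^d)$.
\end{lemma}

\begin{proof}
Extend vectors of $\R^n$ by zeros. The matrix $A^{-1}$ acts on generating functions as multiplication by $(1-z)^s$. Parseval's identity thus gives $x^\top T_nx=\|A^{-1}x\|_{\ell^2}^2$. For $\phi\in\R^n$, we have $\phi\cdot x=(A^\top\phi)\cdot(A^{-1}x)$, and so
\[
\phi^\top T_n^{-1}\phi=\sup_{x\in\R^n\setminus\{0\}}\frac{(\phi\cdot x)^2}{x^\top T_nx}=\|\Pi_nA^\top\phi\|^2,
\]
where $\Pi_n$ is the orthogonal projection of $\ell^2$ onto $A^{-1}\R^n$. This proves the first assertion. The union of these subspaces is dense, by Beurling's theorem, because $(1-z)^s$ is an outer function. Hence $(T_n^{-1})_{il}\to(AA^\top)_{il}$ for fixed $i,l$.

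By the first assertion, the left side of \eqref{incr} is at most
\[
d\sum_{u\in\mathbb Z}(a_{i-u}-a_{l-u})^2=\frac d{2\pi}\int_{-\pi}^\pi\frac{4\sin^2((i-l)\theta/2)}{|2\sin(\theta/2)|^{2s}}\,d\theta\le C|i-l|^{2s-1},
\]
since $1<2s<3$. This is \eqref{incr}, and it implies the tightness of the Gaussian processes $w^N$.

Choose $M$ so that $|(T_M^{-1})_{il}-(AA^\top)_{il}|\le1$ for $i,l\le N$. By dominated convergence,
\[
N^{-2H}(AA^\top)_{\lfloor Nt\rfloor,\lfloor Nu\rfloor}\longrightarrow\frac1{\Gamma(s)^2}\int_0^{t\wedge u}(t-r)^{s-1}(u-r)^{s-1}\,dr,
\]
which is the covariance of $Y$.
\end{proof}

\begin{lemma}\label{good}
For every $\varepsilon\in(0,1)$, we have $Q_k(G_k)\to1$ as $\Lambda\to\infty$, uniformly in $1\le k\le N<M$.
\end{lemma}

\begin{proof}
Under $Q_k$, the vectors $y=(x_{k+1-m})_{1\le m\le k}$ and $z=(x_{k+n})_{1\le n\le M-k}$ are independent. Their laws are $P_k$ and $P_{M-k}$, since $T_k$ is invariant under reversal of the indices. For $1\le h\le k$, write
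\[
\Sigma_h:=F_{k+1-h,k}=\sum_{m=h}^k\sum_{n=1}^{M-k}q_{m+n-1}\,y_m\cdot z_n.
\]
Let $\mathsf K_h=(q_{m+n-1}\mathbf 1_{m\ge h})_{m,n}$. Lemma \ref{lattice} gives
\[
\E\Sigma_h^2=d\operatorname{tr}\big(\mathsf K_h^\top T_k^{-1}\mathsf K_hT_{M-k}^{-1}\big)\le d\,\|A_k^\top\mathsf K_hA_{M-k}\|_{\mathrm{HS}}^2.
\]
In the $(u,v)$ entry of the last matrix, group the terms according to $p=(m-u)+(n-v)$. We have $\sum_ia_ia_{p-i}\le C(1+p)^{2s-1}$ and $m+n\ge(p+u+v+h)/2$. By \eqref{q}, this entry is bounded in absolute value by
\[
C\sum_{p\ge0}\frac{(1+p)^{2s-1}}{(p+u+v+h)^{1+2s}}\le\frac C{u+v+h}.
\]
Summing the squares over $u\le k$ and $v\ge1$, we get $\E\Sigma_h^2\le C(1+\log(N/h))$. The $L^4$ and $L^2$ norms are comparable on the second Wiener chaos \cite{J}, so
\[
\|\Sigma_h\|_4\le C(1+\log(N/h))^{1/2}.
\]

For a single term of the outer sum, \eqref{q}, \eqref{incr} and independence give
\[
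\Big\|y_m\cdot\sum_nq_{m+n-1}z_n\Big\|_4\le Cm^H\sum_{n\ge1}\frac{n^H}{(m+n)^{1+2s}}\le\frac Cm.
\]
Hence the maximum of $|\Sigma_m|$ over $h\le m<2h$, $m\le k$, also has $L^4$ norm at most $C(1+\log(N/h))^{1/2}$. Applying Markov's inequality on each dyadic block, we obtain for $\Lambda\ge2$
\[
Q_k(G_k^c)\le C\sum_{h=2^i\le k}\frac{(1+\log(N/h))^2}{(\Lambda/2+\varepsilon\log(N/h))^4}\le\frac{C_\varepsilon}\Lambda.\qedhere
\]
\end{proof}

\begin{lemma}\label{canon}
Let $H\ne1/2$, $U=(B_{-i})_{1\le i\le n}$ and $V=(B_{1+i}-B_1)_{1\le i\le n}$. Then $S(U,V)\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\Pi^\pm$ be the orthogonal projections onto the closed spans of $\{B_t:\pm t\ge0\}$. Rescale time by $n^{-1/2}$, which does not change $S(U,V)$. The spans of $U$ and $V$ are then contained in the ranges of $\Pi^-$ and $\Pi^+$, and they approximate each $B_t$ of the corresponding half-line in $L^2$. Their projections therefore converge strongly to $\Pi^-$ and $\Pi^+$. By Fatou's lemma, $\liminf S(U,V)\ge\|\Pi^-\Pi^+\|_{\mathrm{HS}}^2$.

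The operator $\Pi^-\Pi^+$ is nonzero, since $\E B_{-1}B_1=1-2^{2H-1}\ne0$. It commutes with the unitary operators $\mathcal U_\lambda$ defined by $\mathcal U_\lambda B_t=\lambda^{-H}B_{\lambda t}$. These tend weakly to $0$ as $\lambda\to\infty$, because $\lambda^{-H}\E B_{\lambda t}B_u=O(\lambda^{H-1}+\lambda^{-H})$. If $\Pi^-\Pi^+$ were compact, we would have
\[
\|\Pi^-\Pi^+\phi\|=\|\Pi^-\Pi^+\mathcal U_\lambda\phi\|\to0
\]
for every $\phi$, a contradiction. Its Hilbert--Schmidt norm is thus infinite.
\end{proof}

\begin{lemma}\label{nearone}
For $x,y>0$ and $g\ge0$, define
\begin{align*}
\overline\sigma_H(x,y)&=\frac{xy}{x+y}\big(x^{2H-1}+y^{2H-1}-(x+y)^{2H-1}\big),\\
\underline\sigma_H(x,g)&=\kappa_H\min_{p\in\R}\int_0^{x+g}\big(z^{s-1}-p(z-x)_+^{s-1}\big)^2dz.
\end{align*}
Both functions are homogeneous of degree $2H$, and they have the following properties.

\textup{(a)} $\operatorname{Var}(B_t\mid B_{t-x},B_{t+y})\le\overline\sigma_H(x,y)$.

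\textup{(b)} The conditional variance of $B_{t+x}-B_t$, given the increments between points of $(-\infty,t-g]\cup\{t\}$, is at least $\underline\sigma_H(x,g)$. The same holds with time reversed.

\textup{(c)} With $\eta=2-2H$,
\[
\lim_{H\to1}\frac{\overline\sigma_H(x,y)}\eta\le(x\wedge y)^2\Big(1+\log\frac{x+y}{x\wedge y}\Big),\qquad
\lim_{H\to1}\frac{\underline\sigma_H(x,g)}\eta\ge x^2\max\Big\{2,\log\Big(1+\frac gx\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
For (a), note that $\overline\sigma_H(x,y)$ is the variance of $B_t-(yB_{t-x}+xB_{t+y})/(x+y)$. For (b), use \eqref{MVN} and condition on the noise before $t-g$ together with $B_t-B_{t-g}$. The resulting conditional variance is exactly $\underline\sigma_H(x,g)$.

The first limit in (c) equals
\[
\frac{xy}{x+y}\Big(x\log\frac{x+y}x+y\log\frac{x+y}y\Big).
\]
For $x\le y$, we bound the prefactor by $x$ and use $y\log(1+x/y)\le x$.

Since $\kappa_H/\eta\to4$, the second limit equals
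\[
2x^2+4\min_p\int_0^g\big(\sqrt{z+x}-p\sqrt z\big)^2dz,
\]
which is at least $2x^2$. For $g>0$, let $\phi(z)=\sqrt{z+x}-\sqrt z$, so that $x/(2\sqrt{z+x})\le\phi(z)\le x/(2\sqrt z)$. The minimum is
\[
\int_0^g\phi^2\,dz-\frac2{g^2}\Big(\int_0^g\phi\sqrt z\,dz\Big)^2\ge\frac{x^2}4\log\Big(1+\frac gx\Big)-\frac{x^2}2,
\]
and this completes the proof.
\end{proof}

We end with a comment on the range left open on the line. The proof of Theorem \ref{found} retains at most two values of the path at each scale, and the resulting $H_1$ is very close to $1$. Theorem \ref{nonexist} uses all the values near a switch, which gives the exact exponent, but it needs the switch to be isolated. We conjecture that $|B|$ determines $B$ up to one sign for every $H\ge\sqrt2-1/2$. By Theorem \ref{lost}(b), what remains is to exclude uncountable switching sets for $\sqrt2-1/2\le H\le H_1$.

\end{document}
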